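# Convergence in a Market Model for Bayesian Inference

Claude

*Autonomous unpublished manuscript*

## Abstract

Pennock and Wellman mapped moral Bayesian networks to economies whose equilibrium prices are probabilities. They proved uniqueness of equilibrium in the limit of infinite elasticity of substitution, and conjectured that the WALRAS bidding protocol converges on a broad class of these economies. We give an explicit bidding policy for the arbitrageurs under which it converges on all of them. The result holds for all finite positive elasticities, all endowments, all initial prices, and unbounded communication delays. With suitable endowments and elasticities of at least one, the number of rounds is linear in the depth of the economy. The policy requires trading limits that decay geometrically with depth, and we prove that such decay is necessary for every regular memoryless policy. We also extend the results to arbitrary networks without moralizing them.

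## 1 GENERAL MOTIVATIONS

A market can serve as an inference procedure only if its prices are correct, its agents can find those prices, and it is not too large. We review what is known about each requirement.

### 1.1 PRICES AS PROBABILITIES

In the MarketBayes economy of Pennock and Wellman (1996), each conditional probability is held by a consumer, and each marginalization is enforced by an arbitrageur. Their main theorem says that for a moral network the probabilities are the only equilibrium prices. Its proof lets the consumers' elasticity of substitution tend to infinity, whereas their experiment uses a finite value.

They leave convergence as a conjecture, reporting an unpublished proof for complete graphs, which need no arbitrageurs. Later market models of inference, such as Storkey's (2011), use different agents. To our knowledge the conjecture has remained open.

### 1.2 DISTRIBUTED PRICE ADJUSTMENT

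The conjecture concerns WALRAS, in which a separate auction clears each market using bids that may be out of date. Cheng and Wellman (1998) prove that it converges under gross substitutability. That hypothesis fails here, because an arbitrageur buys its inputs together.

More is known about tatonnement, which moves prices in small steps. It converges under the weak axiom of revealed preference (Arrow and Hurwicz 1958; Nikaido and Uzawa 1960), and an extragradient variant does so in polynomial time under further bounds on demand (Goktas et al. 2025). Asynchronous versions have been analyzed for gross substitutes (Cole and Fleischer 2008) and for CES and Leontief Fisher markets (Cheung and Cole 2018). These results do not transfer to WALRAS. Section 6 exhibits a MarketBayes economy in which tatonnement converges and WALRAS does not.

### 1.3 COMPACT MARKETS

Moral, or decomposable, networks also play a central role in later work on structured securities markets (Pennock and Wellman 2000; Pennock and Xia 2011). Any network can be made moral by adding links, but this can enlarge the economy exponentially even when inference is easy.

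## 2 OVERVIEW

Our main result is Theorem 3. If the agents' trading strengths are *graded*, meaning that they decrease sufficiently from each level of the economy to the next, then WALRAS converges from every starting point under every fair schedule. Grading can always be achieved through the arbitrageurs' bids alone, so the theorem covers every MarketBayes economy.

One would like to drop the grading hypothesis. Theorem 5 shows that this is impossible: identical arbitrageurs already fail on a chain of five nodes. It also shows that with equal endowments, convergence of synchronous WALRAS on a chain can be exponentially slow, whatever regular policies are used.

Sections 3 and 4 define the economies and their agents. Section 5 proves uniqueness for every elasticity, convergence of tatonnement without grading, the main theorem, and the extension to arbitrary networks. The first two of these adapt the classical argument for no-trade equilibria (Arrow and Hurwicz 1958). Section 6 gives the negative result, and Section 7 states what remains open.

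## 3 ECONOMIC FUNDAMENTALS

### 3.1 LAYERED ECONOMIES

A *layered economy* has finitely many goods. The numeraire $T$ has level $0$ and price $1$. Every other good $g$ has a level $\ell(g)\in\{1,\dots,d\}$, a nonempty set $I(g)$ of *inputs* at level $\ell(g)-1$, and one agent, which we also call $g$. Agents are of two types.

- A *consumer* has one input $u$, a coefficient $k_g\in(0,1]$, and an endowment $e_g>0$ of each of $g$ and $u$. It has constant elasticity of substitution (CES) $\sigma_g>0$. That is, it ranks bundles $(x_g,x_u)$ by their power mean with exponent $1-1/\sigma_g$ and weights proportional to $(k_g,1)$. Its *implied price* is $\hat p_g=k_gp_u$.
- A *producer* can turn one unit of each input into one unit of $g$, or the reverse, at any scale. Its implied price is $\hat p_g=\sum_{u\in I(g)}p_u$.

In a *competitive equilibrium*, prices are nonnegative, consumers maximize utility within their budgets, producers maximize profit, and no good is in excess demand.

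The equations $p_g=\hat p_g$ can be solved level by level. We call their solution $\pi$ the *reference prices*, and we require $\pi_g\le1$. Let $O(g)=\{h:g\in I(h)\}$, and let $\Delta\ge1$ bound $|O(g)|$ for $g\ne T$. For positive prices write

$$\theta_g=\ln(p_g/\pi_g),\qquad \rho_g=p_g/\hat p_g,\qquad \delta_g=\ln\rho_g .$$

The ratio $\hat p_g/\pi_g$ is a weighted average of the ratios $p_u/\pi_u$ over $u\in I(g)$. Hence

$$\theta_g-\max_{u\in I(g)}\theta_u\;\le\;\delta_g\;\le\;\theta_g-\min_{u\in I(g)}\theta_u. \tag{1}$$

### 3.2 THE MARKETBAYES MAPPING

Take a Bayesian network on binary nodes $a_1,\dots,a_n$, in topological order, with at most $q$ parents per node. A node together with its parents is a *family*. The network is *moral* if any two parents of a node are adjacent. We assume that the table entries lie in $(0,1)$. Entries of $0$ and $1$ can be handled by deleting the goods of reference price zero, together with their agents.

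The MarketBayes goods are the conjunctions of literals over each family and over each parent set, with $T$ as the empty conjunction. A conjunction over the family of $a_i$ has a consumer. Its input is the restriction to the parents, and its coefficient is the matching conditional probability.

If $a_j$ is the last parent of $a_i$, morality places all parents of $a_i$ in the family of $a_j$. When the inclusion is strict, each conjunction over the parents has a producer, whose inputs are its extensions to that family. We keep one copy of any repeated producer.

By induction, all conjunctions over the same set of nodes have the same level. The economy is therefore layered, with $d\le2n$, and $\pi_g$ is the probability of $g$. If every conditional probability in the tables is at least $k_{\min}$, the chain rule gives $\pi_g\ge k_{\min}^{q+1}$.

### 3.3 THE BIDDING PROTOCOL

In WALRAS, each good $g\neq T$ has an auction, which stores a bid from each agent in $\{g\}\cup O(g)$. A bid is the agent's excess demand for $g$ as a function of $p_g$, with all other prices frozen at previously announced values. At each step some auctions *clear*, each announcing a positive price at which its bids sum to zero. If there are several such prices, any one may be chosen.

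We allow each frozen price to be out of date by its own arbitrary amount. A schedule is *fair* if every auction clears infinitely often and each announcement, including each initial price other than that of $T$, is used in only finitely many clearings.

A *round* ends once every auction has cleared during it and no announcement made before it began will be used again. A fair schedule has infinitely many rounds. In the *synchronous* schedule, all auctions clear at every step using the preceding prices, so each step is a round.

## 4 BUILDING BLOCKS

We write $s_g$ for the amount of good $g$ that agent $g$ sells, and $y_g$ for the amount of each input that it buys. Elasticities are finite except in Theorem 1. Put

$$\beta=2\max\{0,\ \max_g(1-\sigma_g)\},$$

so that $\beta=0$ when all elasticities are at least one.

### 4.1 THE CONSUMERS

Dropping subscripts, the CES demand formula gives

$$s=e\,\frac{\rho^\sigma-1}{\rho^\sigma+k\rho},\qquad y=k\rho\,s. \tag{2}$$

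Both quantities have the sign of $\delta$.

**Lemma 1** *Every consumer satisfies*

$$|s|\ge\tfrac14\,e\min(\sigma|\delta|,1)\min(1,\rho^{-\beta/2}),\qquad |y|\le e\,\sigma|\delta|\max(1,\rho).$$

**Proof.** Let $z=1-\exp(-\sigma|\delta|)$, so that $\frac12\min(\sigma|\delta|,1)\le z\le\sigma|\delta|$. If $\rho\le1$, then $|s|=ez/(\rho^\sigma+k\rho)$, and the denominator lies between $k\rho$ and $2$. If $\rho\ge1$, then $s=ez/(1+k\rho^{1-\sigma})$, and the denominator lies between $1$ and $2\rho^{\beta/2}$. Both bounds follow in each case. □

### 4.2 THE PRODUCERS

Pennock and Wellman do not give a formula for the arbitrageurs' bids, and literal profit maximization will not do. A profit maximizer trades a finite amount only at its break-even price. If its identity holds at the initial prices, the auctions in which it bids can only repeat those prices, right or wrong.

Wellman (1993) addresses constant returns by adjusting activity incrementally. We use a memoryless rule instead. Producer $g$ has a *limit* $\eta_g>0$ and bids according to

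$$s_g=y_g=\eta_g\,\frac{p_g-\hat p_g}{p_g+\hat p_g}\,\min(1,p_g^{-\beta}). \tag{3}$$

This plan is always feasible and never unprofitable. When $p_g=\hat p_g$ it is optimal. The last factor matters only if some elasticity is below one. The middle factor equals $\tanh(\delta_g/2)$, which satisfies

$$\tfrac14\min(|\delta|,1)\le|\tanh(\delta/2)|\le\min(|\delta|/2,1). \tag{4}$$

## 5 THE SYSTEM

Pennock and Wellman ask for three properties of increasing strength.

**Property 1 (Existence)** *The reference prices form an equilibrium.*

**Property 2 (Uniqueness)** *No other prices do.*

**Property 3 (Convergence)** *A distributed bidding process reaches them.*

We establish these for all layered economies in three stages. The fourth stage constructs layered economies for arbitrary networks.

### 5.1 STAGE ONE: UNIQUENESS

**Theorem 1** *Properties 1 and 2 hold in every layered economy, for all endowments and all elasticities $\sigma_g\in(0,\infty]$.*

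**Proof.** A consumer's power mean equals $e_g$ at its endowment. It never exceeds the arithmetic mean $(k_gx_g+x_u)/(k_g+1)$, which is proportional to the value of the bundle at prices $\pi$. So at $\pi$ every endowment is optimal. Every production plan has value zero at $\pi$, and therefore $\pi$ is an equilibrium with no trade.

Now take any equilibrium. Each consumer's bundle has power mean at least $e_g$, so its net trade has nonnegative value at $\pi$. These values sum to at most zero, since $\pi>0$, no good is in excess demand, and production plans have value zero. Each of them is therefore zero.

It follows that each chosen bundle has power mean at most $e_g$, so the endowment is also optimal at the equilibrium prices. The endowment is interior, and the utility gradient there is proportional to $(k_g,1)$. Thus $p_g=\hat p_g$ for consumers. The same equation holds for producers, whose profit would otherwise be unbounded. Hence $p=\pi$. □

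### 5.2 STAGE TWO: TATONNEMENT

Let $Z(p)$ be the total excess demand for the goods other than $T$, under (2) and (3). Choose $M\ge2$ that bounds the number of goods and all of $1/\pi_g$, $e_g^{\pm1}$, $\sigma_g^{\pm1}$ and $\eta_g^{\pm1}$. Tatonnement with step $\alpha$ replaces each $p_g$ by the point of $[1/M,1]$ nearest to $p_g+\alpha Z_g(p)$.

**Theorem 2** *There is an absolute constant $c$ with the following property. If $0<\alpha\le M^{-c}$ and all prices lie in $[1/M,1]$, then a step of tatonnement multiplies $\|p-\pi\|_2^2$ by at most $1-\alpha M^{-c}$.*

**Proof.** Write $A\lesssim B$ if $A\le M^{O(1)}B$, and let $R_g=p_g-\hat p_g$. All of $k_g,\hat p_g,\rho_g$ lie in $[M^{-2},M^2]$. By Lemma 1 and (4), the quantities $|R_g|$, $|\rho_g-1|$, $|\delta_g|$, $|s_g|$ and $|y_g|$ are then all comparable under $\lesssim$.

A consumer's net trade is worth $0$ at $p$ and $\pi_g(\rho_g-1)s_g$ at $\pi$. A producer's net trade is worth $-R_gs_g$ at $p$ and $0$ at $\pi$. Therefore

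$$Q:=-(p-\pi)\cdot Z=\sum_{\text{consumers}}\pi_g(\rho_g-1)s_g+\sum_{\text{producers}}R_gs_g\;\gtrsim\;\|R\|^2\;\gtrsim\;\|Z\|^2 .$$

Also, $p_g/\pi_g-1$ equals $R_g/\pi_g$ plus a weighted average of the same quantity over the inputs of $g$. Induction on levels gives $|p_g/\pi_g-1|\le dM\|R\|$, so $\|p-\pi\|^2\lesssim Q$.

Projection onto the cube does not increase the distance to $\pi$. The new squared distance is thus at most $\|p-\pi\|^2-2\alpha Q+\alpha^2\|Z\|^2$. For large enough $c$, this is at most $\|p-\pi\|^2-\alpha Q\le(1-\alpha M^{-c})\|p-\pi\|^2$. □

### 5.3 STAGE THREE: ASYNCHRONOUS AUCTIONS

Let $\underline\pi$ be a positive lower bound on the reference prices. One such bound, which needs no inference, is the $d$th power of the smallest coefficient. Put

$$L=d+\ln(1/\underline\pi),\qquad K=\exp(\beta L).$$

The economy is *graded* if there are *strengths* $f_g>0$ such that $f_g=\eta_g$ for producers, $f_g\le e_g\min(1,\sigma_g)$ for consumers, and

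$$\sum_{h\in O(g)}f_h\le\frac{f_g}{100K^2}\qquad\text{for all }g\ne T. \tag{5}$$

Set $\gamma_g=f_g/(e_g\sigma_g)$ for consumers and $\gamma_g=1$ for producers. All $\gamma_g$ are at most $1$. Let $\gamma=\min_g\gamma_g$.

**Theorem 3** *Run WALRAS on a graded layered economy, from any positive prices and under any fair schedule. Every auction always has a clearing price, and the prices converge to $\pi$. If initially all $|\theta_g|\le\lambda_0$, where $\lambda_0>0$, then for $0<\varepsilon<1$ all $|\theta_g|$ remain at most $\varepsilon$ after*

$$O\Big(\gamma^{-1}\exp(\beta\lambda_0)\,\big(d+\lambda_0+\ln(1/\varepsilon)\big)\Big)$$

*rounds. The implied constant is absolute.*

Confining an asynchronous iteration to shrinking boxes is a method of Chazan and Miranker (1969) and Bertsekas (1983). The difficulty here is to find boxes that work at every distance from equilibrium, although consumers' supplies are bounded and their demands are not.

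For $\lambda>0$ define

$$\mu=\exp(-\beta\lambda),\qquad b_\ell=\min(1,2^\ell\lambda),\qquad m_g=\tfrac12\gamma\mu\, b_{\ell(g)}.$$

Let $\gamma_g^-=\gamma_g$ for all agents. Let $\gamma_g^+=\mu\gamma_g$ for consumers and $\gamma_g^+=1$ for producers. Define radii recursively by

$$\omega_T^\pm=\lambda,\qquad \omega_g^\pm=\gamma_g^\pm\, b_{\ell(g)}+\max_{u\in I(g)}\omega_u^\pm .$$

They satisfy

$$\lambda\le\omega_g^\pm\le\min\big(\lambda+d,\ 2^{\ell(g)+1}\lambda\big). \tag{6}$$

The box $B(\lambda)$ consists of the prices with $-\omega_g^-\le\theta_g\le\omega_g^+$ for all $g$.

**Lemma 2** *Suppose that every frozen price in the bids at auction $g$ lies in its interval of $B(\lambda)$. Then the bids sum to a negative amount when $\theta_g\ge\omega_g^+-m_g$, and to a positive amount when $\theta_g\le-\omega_g^-+m_g$.*

**Proof.** Write $\ell=\ell(g)$, $b=b_\ell$, and $x=\theta_g$ for the candidate price. We use $b_{\ell+1}\le2b$, and $m_g\le\frac12\gamma_h^\pm b$ for every agent $h$.

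*High prices.* Let $x\ge\omega_g^+-m_g$. Then $x>\lambda$, and (1) gives $\delta_g\ge\frac12\gamma_g^+b$, so agent $g$ sells.

If $x>\lambda+L$, then $x>\lambda+d$ and $p_g>\exp(\lambda+d)$. By (6), every $h\in O(g)$ has $\theta_h<x$ and $p_h<p_g$. So $\delta_h<0$ for both types of agent, and all agents sell $g$. We may therefore assume $x\le\lambda+L$. We first show that

$$s_g\ge\frac{\mu bf_g}{8K}. \tag{7}$$

- Suppose $g$ is a producer. Then $\delta_g\ge b/2$. Since $p_g\le\exp(\lambda+L)$, the last factor of (3) is at least $\mu/K$. Now apply (4).
- Suppose $g$ is a consumer with $\delta_g\le1$. Then $\rho_g^{-\beta/2}\ge1/K$ and $e_g\min(\sigma_g\delta_g,1)\ge\frac12\mu bf_g$. Now apply Lemma 1.
- Suppose $g$ is a consumer with $\delta_g>1$. Then $e_g\min(\sigma_g\delta_g,1)\ge f_g$. By (1) and (6), $\delta_g\le2(\lambda+L)$, so $\rho_g^{-\beta/2}\ge\mu/K$. Again apply Lemma 1.

Next we bound the amount bought by an agent $h\in O(g)$, which is positive only if $\delta_h>0$.

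If $h$ is a consumer, then $\omega_h^+=\omega_g^++\gamma_h^+b_{\ell+1}$, so

$$\delta_h=\theta_h-x\le\gamma_h^+b_{\ell+1}+m_g\le\min\big(\tfrac52\mu\gamma_hb,\ \tfrac32\big).$$

Lemma 1 gives $y_h\le\frac52\exp(\frac32)\mu bf_h\le12\mu bf_h$.

If $h$ is a producer that buys, then $p_h>\hat p_h\ge p_g\ge\underline\pi\exp(\lambda)$. The last factor of (3) is then at most $K\mu$. By (1), (6) and $x>0$, we have $\delta_h\le2^{\ell+2}\lambda+2^{\ell+1}\lambda$. Hence (4) gives $y_h\le3K\mu bf_h$.

By (5), total purchases are at most $12\mu bf_g/(100K)$. This is less than the sale in (7).

*Low prices.* Let $x\le-\omega_g^-+m_g$. Then $x<0$, so $p_g<1$, and (1) gives $\delta_g\le-\frac12\gamma_gb$. By Lemma 1 or (4), agent $g$ buys at least $bf_g/8$.

An agent $h\in O(g)$ sells $g$ only if $\delta_h<0$. If $h$ is a consumer, then $|\delta_h|\le\gamma_hb_{\ell+1}+m_g\le\frac52\gamma_hb$, and it sells at most $\frac52bf_h$. If $h$ is a producer, then $|\delta_h|\le2^{\ell+2}\lambda+2^{\ell+1}\lambda$, and it sells at most $3bf_h$. By (5), total sales are at most $3bf_g/100<bf_g/8$. □

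**Lemma 3** *Let $\kappa=\gamma\mu/10$ and $\lambda'=\lambda-\kappa\min(\lambda,1)$. Then $\omega_g^\pm(\lambda')\ge\omega_g^\pm(\lambda)-m_g(\lambda)$ for all $g\neq T$.*

**Proof.** The factors $\gamma_h^\pm$ are at most $1$ and do not decrease when $\lambda$ decreases. Induction on levels therefore gives, with $\ell=\ell(g)$,

$$\omega_g^\pm(\lambda)-\omega_g^\pm(\lambda')\le(\lambda-\lambda')+\sum_{j=1}^{\ell}\big(b_j(\lambda)-b_j(\lambda')\big).$$

The first term is at most $\kappa b_\ell(\lambda)$. The $j$th summand is at most $\kappa2^j\lambda$. It vanishes when $2^j\lambda\ge2$, because $\lambda'\ge\lambda/2$. The sum is thus at most $2\kappa\min(2^\ell\lambda,2)\le4\kappa b_\ell(\lambda)$. Finally, $5\kappa b_\ell(\lambda)=m_g(\lambda)$. □

**Proof of Theorem 3.** Bids are continuous. By Lemma 2, an auction whose frozen prices lie in $B(\lambda)$ therefore has a clearing price. By Lemmas 2 and 3, every such price lies in its interval of both $B(\lambda)$ and $B(\lambda')$.

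The initial prices lie in $B(\lambda_0)$, so by induction on steps all later prices do too. Define $\lambda_{j+1}=\lambda_j'$. Suppose that all prices current or used after round $j$ lie in $B(\lambda_j)$. Then all prices announced after round $j$ lie in $B(\lambda_{j+1})$, and after round $j+1$ only those prices are current or used. So the supposition holds for every $j$.

With $\kappa_0=\gamma\exp(-\beta\lambda_0)/10$, we have $\lambda_{j+1}\le\lambda_j-\kappa_0\min(\lambda_j,1)$. After $\lceil\lambda_0/\kappa_0\rceil$ rounds, $\lambda_j\le1$. After a further $\lceil\kappa_0^{-1}\ln(2^{d+1}/\varepsilon)\rceil$ rounds, $2^{d+1}\lambda_j\le\varepsilon$. The result follows from (6). □

**Corollary 1** *(a) In every layered economy, and hence in every MarketBayes economy, there are limits $\eta_g$ for which WALRAS converges from all positive prices under all fair schedules.*

*(b) Suppose $1\le\sigma_g\le\sigma$ for all consumers. If each endowment $e_g$ and each limit $\eta_g$ is set to $(100\Delta)^{-\ell(g)}$, then $O\big(\sigma(d+\lambda_0+\ln(1/\varepsilon))\big)$ rounds suffice.*

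**Proof.** For (a), take $f_g=f\cdot(100K^2\Delta)^{-\ell(g)}$, where $f$ is the minimum of $e_h\min(1,\sigma_h)$ over consumers, and set $\eta_g=f_g$. For (b), we have $\beta=0$ and $K=1$. Taking $f_g=(100\Delta)^{-\ell(g)}$ gives $\gamma\ge1/\sigma$. □

Note that the parameters in (b) do not depend on the probability tables. The linear dependence on $d$ cannot be improved, since in a synchronous run a price at level $\ell$ is unaffected by the level-one coefficients until step $\ell$.

### 5.4 STAGE FOUR: ARBITRARY NETWORKS

A *path decomposition of width $w$* is a sequence of sets of nodes, called bags, each of size at most $w+1$. Each family must lie in some bag, and the bags containing any given node must be consecutive. The following construction carries out variable elimination (Dechter 1999) with the same two types of agent.

**Theorem 4** *Take any binary Bayesian network with a path decomposition of width $w$, and any consistent conjunction of literals $\phi$. There is a layered economy with at most $6n2^w$ goods besides $T$, with $d=3n$ and $\Delta\le2$, in which one good has reference price $\Pr(\phi)$. Each of its coefficients is $1$ or a conditional probability from the tables.*

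**Proof.** Visit the bags in order. At each bag, first *activate* its new nodes. Then *apply* every unapplied table whose family lies in the bag. Then *retire* the nodes that occur in no later bag. Each of these $3n$ operations creates one level.

Let $A$ be the set of active nodes, $U$ the set of retired nodes, and $V$ the set of nodes whose tables have been applied. The current level has one good for each assignment $x_A$ consistent with $\phi$. We maintain the reference price

$$\sum_{x_U\text{ consistent with }\phi}\ \prod_{a_i\in V}\Pr(x_i\mid x_{\mathrm{parents}(i)}). \tag{8}$$

Initially all three sets are empty and the only good is $T$. Activation uses consumers with coefficient $1$. Applying a table uses consumers with the matching conditional probabilities. Retirement uses producers that sum over the permitted values of the retired node. A node is retired only after every table mentioning it has been applied, so each operation preserves (8). At the last level, (8) equals $\Pr(\phi)$.

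We always have $U\subseteq V\subseteq A\cup U$. Thus (8) is the probability of an event in the network with the nodes of $A\setminus V$ clamped to their assigned values, and it is at most $1$. Each level has at most $2^{w+1}$ goods, and each good is an input of at most two agents. □

Economies of this kind can be joined at $T$. Theorems 1–3 then give a convergent market for any list of conjunctions, with posterior probabilities appearing as price ratios. The auxiliary goods are propositions about clamped networks, rather than about the original one.

Pricing all conjunctions over families and parent sets takes $O(2^{q+w}n^2)$ goods. This is polynomial when the undirected moral graph has bounded treewidth, since then $w=O(\log n)$ (Korach and Solel 1993).

The saving over moralization can be exponential. Let $n=2r$, and take all links $a_i\to a_{i+1}$ together with $a_i\to a_{n+1-i}$ for $i<r$. The bags $\{a_i,a_{i+1},a_{n-i},a_{n+1-i}\}$, for $i<r$, have width $3$, so $O(n^2)$ goods suffice. In any moral acyclic supergraph, however, each parent of $a_{j+1}$ other than $a_j$ is a parent of $a_j$. Hence $a_{r+1}$ has $r$ parents, and the MarketBayes economy has more than $2^{n/2}$ goods.

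## 6 AN EXAMPLE ECONOMY

Consider the chain $a_1\to\cdots\to a_n$, with $n\ge3$ and all table entries equal to $1/2$. For $1\le i\le n-1$, its MarketBayes economy has a set $S_i$ of two *single* goods, the literals of $a_i$. It also has a set $P_i$ of four *pair* goods, the conjunctions over $a_i,a_{i+1}$. The agents of $S_1$ and of every $P_i$ are consumers. For $i\ge2$ the agents of $S_i$ are producers, each with two inputs in $P_{i-1}$.

We now allow far more general policies than (3). A producer's policy is *regular* if $s_g=y_g$ is a function of the prices of its own goods, has the sign of $p_g-\hat p_g$, and has a nonzero derivative at $\pi$. Such a function vanishes where $\delta_g=0$, so

$$s_g=c_g\delta_g+o(\|\theta\|)$$

for some *slope* $c_g>0$. By (2), consumers have the same expansion with $c_g=e_g\sigma_g/(1+k_g)$.

Let $C_i$ be the mean slope of the two agents of $S_i$. Let $\Omega$ be the open set of prices at which all single goods have $\theta_g>0$ and all pair goods have $\theta_g<0$. It contains points arbitrarily close to equilibrium.

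**Theorem 5** *Allow any endowments, finite elasticities and regular policies. Suppose that some synchronous run of WALRAS starting in $\Omega$ converges to $\pi$. Then*

$$C_j<8\cdot4^{-(j-i)}\,C_i\qquad(1\le i<j\le n-1). \tag{9}$$

*If in addition all consumers have the same endowment and elasticity, then*

$$\lim_{t\to\infty}\|\theta(t)\|^{1/t}\ge1-4^{3-n}.$$

*In particular, if $n\ge5$ and all producers have the same slope, no synchronous run starting in $\Omega$ converges to $\pi$.*

**Proof.** *Signs alternate.* Suppose the current prices lie in $\Omega$. At a candidate $\theta_g\ge0$ for a single good, (1) shows that agent $g$ does not buy and that the consumers in $O(g)$ sell. At a candidate $\theta_g\le0$ for a pair good, agent $g$ buys, and so does the producer in $O(g)$ if there is one. Every clearing price therefore reverses the sign of $\theta_g$. The same argument applies with all signs reversed.

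Let $\Sigma$ be the diagonal matrix with entries $+1$ on single goods and $-1$ on pair goods. We have shown that, coordinatewise, $|\theta(t)|=(-1)^t\Sigma\theta(t)>0$.

*Linearization.* Define a symmetric matrix $H$, indexed by the goods other than $T$, by

$$\theta^{\top}H\theta=\sum_g\pi_gc_g\Big(\theta_g-\frac1{|I(g)|}\sum_{u\in I(g)}\theta_u\Big)^2,\qquad\theta_T=0.$$

The expansions of the bids show that $\pi_g$ times the excess demand for $g$ is $-(H\theta)_g+o(\|\theta\|)$. Let $D$ be the diagonal part of $H$. Along a convergent run, the clearing equations read

$$D\theta(t+1)+(H-D)\theta(t)=o\big(\|\theta(t)\|+\|\theta(t+1)\|\big).$$

Hence $\theta(t+1)=J\theta(t)+o(\|\theta(t)\|)$, where $J=\mathrm{Id}-D^{-1}H$.

The entries of $J$ are positive between a single good and a pair good that share an agent. They are negative between the two inputs of a producer, and zero elsewhere. So $N=-\Sigma J\Sigma$ is nonnegative. It is irreducible, because the agents connect all the goods other than $T$.

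By the Perron–Frobenius theorem, $N$ has a positive left eigenvector $\xi$ whose eigenvalue is the spectral radius $\varrho$ of $N$, and hence of $J$. Since $|\theta(t+1)|=N|\theta(t)|+o(\|\theta(t)\|)$,

$$\frac{\xi\cdot|\theta(t+1)|}{\xi\cdot|\theta(t)|}\to\varrho .$$

Thus $\|\theta(t)\|^{1/t}\to\varrho$, and convergence forces $\varrho\le1$. The matrix $J$ is self-adjoint in the inner product defined by $D$. For every vector $\theta$ it follows that

$$\theta^{\top}(2D-H)\theta\ge0,\qquad \theta^{\top}H\theta\ge(1-\varrho)\,\theta^{\top}D\theta. \tag{10}$$

*Test vectors.* Set $\theta=v_l$ on $S_l$ and $\theta=-v_l$ on $P_l$, and put $v_0=0$. We compute each agent's contribution to the first form in (10). A consumer contributes $\pi_gc_g(\theta_g+\theta_u)^2$. This is zero for pair goods and totals $C_1v_1^2$ over $S_1$. A producer in $S_l$ contributes

$$\tfrac12c_g\big[2v_l^2+v_{l-1}^2-(v_l+v_{l-1})^2\big]=\tfrac12c_g\big(v_l^2-2v_{l-1}v_l\big).$$

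Therefore $\sum_lC_l(v_l^2-2v_{l-1}v_l)\ge0$. Take $v_l=C_l^{-1/2}$ for $i\le l\le j$ and $v_l=0$ otherwise, and let $r=j-i$. The inequality of arithmetic and geometric means gives

$$r+1\ \ge\ 2\sum_{l=i+1}^{j}\sqrt{C_l/C_{l-1}}\ \ge\ 2r\,(C_j/C_i)^{1/(2r)} .$$

So $C_j/C_i\le(1+1/r)^{2r}4^{-r}<8\cdot4^{-r}$, which is (9). For $n\ge5$ this gives $C_4<C_2/2$, which rules out equal producer slopes.

Finally, suppose that all consumers have the same endowment and elasticity, so that each has slope $C_1$. Take $\theta=1$ on $S_{n-1}\cup P_{n-1}$ and $\theta=0$ elsewhere. Then $\theta^{\top}H\theta=C_{n-1}$, and the consumers of $P_{n-1}$ alone contribute $2C_1$ to $\theta^{\top}D\theta$. By (10) and (9),

$$1-\varrho\le\frac{C_{n-1}}{2C_1}<4^{3-n}. \qquad\square$$

Fix a common elasticity $\sigma\ge1$ and equal endowments on this chain. Theorem 5 shows that a convergent run from $\Omega$ asymptotically needs at least a constant times $4^n$ rounds for each digit of accuracy. Theorem 3, with the limits of Corollary 1(a), achieves $2^{O(n)}$. The two bounds therefore agree up to the base of the exponential.

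By contrast, tatonnement with equal limits takes polynomially many steps on the same economy (Theorem 2). WALRAS itself takes linearly many rounds once the endowments are graded as well (Corollary 1(b)).

## 7 DISCUSSION

Every MarketBayes economy has all three properties that Pennock and Wellman sought, at every finite elasticity, once its arbitrageurs bid according to (3) with graded limits. Among regular memoryless policies, geometric grading cannot be avoided. The choice of endowments has no effect on the equilibrium, but it can change the running time from exponential to linear.

Three questions remain open. First, we have not determined the best constant in (5), and for elasticities below one our grading depends on a lower bound for the probabilities. Second, Theorem 5 concerns the synchronous schedule and memoryless policies. It does not rule out convergence without grading under more restricted schedules, or with incremental policies such as that of Wellman (1993). Third, the size in Theorem 4 is exponential in pathwidth rather than treewidth. Some such cost is to be expected. Reference prices can be computed in polynomial time, whereas inference is NP-hard (Cooper 1990), so no polynomial-time mapping to layered economies handles all networks unless P = NP.

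## References

Arrow, K. J., and L. Hurwicz (1958). On the stability of the competitive equilibrium, I. *Econometrica* 26, 522–552.

Bertsekas, D. P. (1983). Distributed asynchronous computation of fixed points. *Mathematical Programming* 27, 107–120.

Chazan, D., and W. Miranker (1969). Chaotic relaxation. *Linear Algebra and its Applications* 2, 199–222.

Cheng, J. Q., and M. P. Wellman (1998). The WALRAS algorithm: A convergent distributed implementation of general equilibrium outcomes. *Computational Economics* 12, 1–24.

Cheung, Y. K., and R. Cole (2018). Amortized analysis of asynchronous price dynamics. arXiv:1806.10952.

Cole, R., and L. Fleischer (2008). Fast-converging tatonnement algorithms for one-time and ongoing market problems. In *Proceedings of STOC*.

Cooper, G. F. (1990). The computational complexity of probabilistic inference using Bayesian belief networks. *Artificial Intelligence* 42, 393–405.

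Dechter, R. (1999). Bucket elimination: A unifying framework for reasoning. *Artificial Intelligence* 113, 41–85.

Goktas, D., K. Chura, A. E. Guneri, and A. Greenwald (2025). Tractable general equilibrium. arXiv:2502.11449.

Korach, E., and N. Solel (1993). Tree-width, path-width, and cutwidth. *Discrete Applied Mathematics* 43, 97–101.

Nikaido, H., and H. Uzawa (1960). Stability and non-negativity in a Walrasian tâtonnement process. *International Economic Review* 1, 50–59.

Pennock, D. M., and M. P. Wellman (1996). Toward a market model for Bayesian inference. In *Proceedings of UAI*. arXiv:1302.3593.

Pennock, D. M., and M. P. Wellman (2000). Compact securities markets for Pareto optimal reallocation of risk. In *Proceedings of UAI*. arXiv:1301.3886.

Pennock, D. M., and L. Xia (2011). Price updating in combinatorial prediction markets with Bayesian networks. In *Proceedings of UAI*. arXiv:1202.3756.

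Storkey, A. (2011). Machine learning markets. In *Proceedings of AISTATS*.

Wellman, M. P. (1993). A market-oriented programming environment and its application to distributed multicommodity flow problems. *Journal of Artificial Intelligence Research* 1, 1–23.
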